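# A short proof of the lower bound for the principal eigenvalue of the Stokes operator in a random domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note gives short proofs of two lower bounds due to V. V. Yurinsky. One concerns the principal eigenvalue (PE) of the Stokes operator in a large cube with random obstacles. The other concerns the PE of its low compressibility approximation with a scaled random potential. Both are obtained under the original hypotheses and with the original constants, and both are shown to hold almost surely. The proofs combine one exponential Chebyshev estimate with one cutoff inequality. Incompressibility is handled by repeating the cutoff on nested dyadic scales, so no coarse graining of the domain is required.

## 1. Introduction

The subject of this note is the bottom of the Stokes spectrum in a large sample of a random porous medium. Let $d\ge2$. The solid skeleton is a random closed set $S\subseteq\mathbb R^d$ whose indicator $V$ is a measurable random field, and the fluid fills

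$$F_t=(-t/2,t/2)^d\setminus S .$$

The principal eigenvalue (PE) of the Stokes operator in $F_t$ is

$$\mathfrak S_t=\inf\{\|\nabla\phi\|_2^2:\ \phi\in\mathbf H_0^1(F_t),\ \operatorname{div}\phi=0,\ \|\phi\|_2=1\}.\tag{1.1}$$

Write $Q=(-\frac12,\frac12]^d$. The skeleton is assumed throughout to admit independent identically distributed random variables $\xi_z$, $z\in\mathbb Z^d$, with

$$0\le\xi_z\le1,\qquad |S\cap(z+Q)|\ge\xi_z,\qquad \mathbf P\{\xi_z=0\}\le p,\qquad \mathbf E\xi_z>0.\tag{1.2}$$

For the Laplacian among random obstacles, deterministic asymptotics of the PE were obtained by Sznitman through enlargement of obstacles [7]. Merkl and Wüthrich [6] treated scaled Poissonian potentials by large deviation estimates for individual test functions. The Stokes operator was studied by Yurinsky in [9, 10, 11].

*Bound for the Stokes PE*

The role of the Faber–Krahn constant is played by

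$$\mathcal S=\inf\{\|\phi\|_2^{-2}\|\nabla\phi\|_2^2:\ \phi\in\mathbf H^1(\mathbb R^d),\ \operatorname{div}\phi=0,\ |\{\phi\ne0\}|=1\}.\tag{1.3}$$

The associated shape optimization problem is studied in [3]. Nothing about its solutions is needed here.

**Theorem 1.1.** *Assume (1.2) and put $\nu=\ln(1/p)$. With probability one,*

$$\liminf_{t\to\infty}\,(\ln t)^{2/d}\,\mathfrak S_t\ge(\nu/d)^{2/d}\mathcal S .$$

*In particular, $\mathbf P\{(\ln t)^{2/d}\mathfrak S_t>(\nu/d)^{2/d}\mathcal S-\varepsilon\}\to1$ for each $\varepsilon>0$.*

The assertion in probability is Theorem 1.1 of [11] and originates in [9]. For skeletons made of isolated grains, matching upper bounds are proved in [9, 10].

*Bound for the low compressibility approximation*

For $\alpha,\beta>0$, let

$$\mathcal K_\alpha(\phi)=\|\nabla\phi\|_2^2+\alpha^{-1}\|\operatorname{div}\phi\|_2^2,$$

$$\mathfrak C_{\alpha,\beta,t}=\inf\Big\{\mathcal K_\alpha(\phi)+\beta(\ln t)^{-2/d}\!\int V|\phi|^2:\ \phi\in\mathbf H_0^1\big((-t/2,t/2)^d\big),\ \|\phi\|_2=1\Big\}.\tag{1.4}$$

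The limiting constant is expressed through $G(u)=-\ln\mathbf E e^{-u\xi_0}$:

$$\mathcal G(\phi;d)=\sup_{h>0}\frac1h\Big(\int G(h|\phi|^2)-d\Big),$$

$$\mathcal C_{\alpha,\beta}=\inf\{\mathcal K_\alpha(\phi)+\beta\,\mathcal G(\phi;d):\ \phi\in\mathbf H^1(\mathbb R^d),\ \|\phi\|_2=1\}.$$

**Theorem 1.2.** *Assume (1.2). With probability one, for all $\alpha,\beta>0$,*

$$\liminf_{t\to\infty}\,(\ln t)^{2/d}\,\mathfrak C_{\alpha,\beta,t}\ge\mathcal C_{\alpha,\beta}.$$

*In particular, $\mathbf P\{(\ln t)^{2/d}\mathfrak C_{\alpha,\beta,t}>\mathcal C_{\alpha,\beta}-\varepsilon\}\to1$ for each $\varepsilon>0$.*

The assertion in probability is Theorem 1.2 of [11]. Its proof there involves Poincaré inequalities on blocks, finite nets of test functions, the Cramér transform and truncation estimates. Theorem 1.1 is then reached by identifying two limits of $\mathcal C_{\alpha,\beta}$. The limit $\beta\to\infty$ requires a multiscale block approximation of sets, descended from enlargement of obstacles, and an inequality from [10]. The limit $\alpha\to0$ is quoted from [9].

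None of these steps is used below. Both theorems follow directly from two short lemmas, and the only compactness and embedding results invoked are those of Rellich and Sobolev.

The ingredients have the following sources. Lemma 2.1 is the IMS localization formula, averaged over translations as in Lieb [4]. Localization of this kind is also used in [2, 6, 11]. The exponential estimate and union bound in Lemma 2.2 follow the idea of [6, 11]; see also Asselah and Castell [1], who express it through rescaled profiles of entropy at most $d$. Localization on nested scales with summable errors is borrowed from the work of Lindner and Seidel on limit operators ([5], proof of Theorem 8). Penalization of the divergence is classical ([8], Chapter I.6).

The point specific to this note is to tie the penalty $\alpha^{-1}$ to the scale of the nested cutoffs. This produces fields whose divergence tends to zero and which all vanish outside *one* set of measure at most $d/\nu$. On such a set compactness is elementary.

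Section 2 contains the two lemmas and the proof of Theorem 1.2. Theorem 1.1 is proved in Section 3.

*Notation*

Lebesgue measure is denoted $|A|$, and integrals without a stated domain are over $\mathbb R^d$. Bold letters indicate Sobolev spaces of $\mathbb R^d$-valued functions. Elements of $\mathbf H_0^1$ are extended by zero. A *unit field* is a function $\phi\in\mathbf H^1(\mathbb R^d)$ with $\|\phi\|_2=1$.

Rellich's theorem is used in the following form. If unit fields $\phi_k$ are bounded in $\mathbf H^1(\mathbb R^d)$ and

$$\lim_{r\to\infty}\ \sup_k\int_{|x|>r}|\phi_k|^2=0,\tag{1.5}$$

then a subsequence converges to a unit field, strongly in $L^2$ and weakly in $\mathbf H^1$. The functionals $\|\nabla\phi\|_2^2$, $\|\operatorname{div}\phi\|_2^2$ and $\mathcal K_\alpha(\phi)$ are lower semicontinuous under this convergence.

## 2. Low compressibility bound

### 2.1. Reduction to fields with bounded support

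Both (1.1) and (1.4) are non-increasing in $t$, and $\ln t\sim n$ for $e^{n-1}<t\le e^n$. It is therefore enough to prove the theorems along $t=e^n$, $n\in\mathbb N$.

Lengths are measured in units of $n^{1/d}$. That is, a test function $\phi$ is replaced by $\phi(n^{1/d}\,\cdot)$ and normalized in $L^2$, which multiplies $\|\nabla\phi\|_2^2$ and $\mathcal K_\alpha(\phi)$ by $n^{2/d}$. Put

$$Q_n=n^{-1/d}e^n\,\overline Q,\qquad V_{n,y}(x)=V(y+n^{1/d}x),\qquad \mathbb Y_n=\mathbb Z^d\cap[-e^n,e^n]^d .$$

Each point $x_0$ of the rescaled cube $Q_n$ is within distance $\sqrt d$ of $n^{-1/d}y$ for some $y\in\mathbb Y_n$. To *recenter near $x_0$* means to move the origin to this point $n^{-1/d}y$. A field $\psi$ then becomes $\psi(\cdot+n^{-1/d}y)$, and $V_{n,0}$ becomes $V_{n,y}$.

**Lemma 2.1.** *Let $\alpha,R>0$, let $W\ge0$ be bounded and measurable, and set $\mathcal E(\phi)=\mathcal K_\alpha(\phi)+\int W|\phi|^2$. For each unit field $\phi$ there is a scalar function $\zeta\in C_0^\infty(\mathbb R^d)$, with support of diameter at most $R$, such that $\zeta\phi$ is a unit field and*

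$$\mathcal E(\zeta\phi)\le\mathcal E(\phi)+c\,(1+\alpha^{-1})R^{-2}.\tag{2.1}$$

*The constant $c$ depends only on $d$.*

**Proof.** Fix a smooth function $\chi$ supported in $\{|x|\le\frac12\}$ with $\|\chi\|_2=1$. Put $c=\|\nabla\chi\|_2^2$ and $\chi_a(x)=R^{-d/2}\chi((x-a)/R)$. For every $x$,

$$\int\chi_a^2\,da=1,\qquad\int\chi_a\nabla\chi_a\,da=0,\qquad\int|\nabla\chi_a|^2\,da=cR^{-2}.$$

Expand the squares of

$$\nabla(\chi_a\phi)=\chi_a\nabla\phi+\phi\otimes\nabla\chi_a,\qquad\operatorname{div}(\chi_a\phi)=\chi_a\operatorname{div}\phi+\phi\cdot\nabla\chi_a,$$

and integrate in $a$ and $x$. The mixed terms vanish. If $M$ denotes the right-hand side of (2.1), the result is

$$\int\mathcal E(\chi_a\phi)\,da\le M=M\int\|\chi_a\phi\|_2^2\,da .$$

Hence there is an $a$ with $\|\chi_a\phi\|_2>0$ and $\mathcal E(\chi_a\phi)\le M\|\chi_a\phi\|_2^2$. Take $\zeta=\chi_a/\|\chi_a\phi\|_2$. $\square$

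### 2.2. Almost sure bound for the potential term

Since $0\le\xi_0\le1$ and $G'(u)=\mathbf E\xi_0e^{-u\xi_0}/\mathbf Ee^{-u\xi_0}$,

$$G(0)=0,\qquad0\le G'\le1,\qquad\lim_{u\to\infty}G(u)=-\ln\mathbf P\{\xi_0=0\}\ge\nu.\tag{2.2}$$

**Lemma 2.2.** *There is an event $\Omega_0$ of probability one on which, for all non-negative $f\in L^1(\mathbb R^d)$ simultaneously,*

$$\liminf_{n\to\infty}\ \min_{y\in\mathbb Y_n}\int V_{n,y}\,f\ \ge\ \int G(f)-d.\tag{2.3}$$

**Proof.** By (2.2) and the bound $0\le V\le1$, both sides of (2.3) are 1-Lipschitz functions of $f$ in the $L^1$ norm. The non-negative cone of $L^1$ has a countable dense subset of continuous functions with compact support. So it suffices to prove (2.3) almost surely for one such $f$.

Let $f_{n,z}$ be the infimum of $f$ over the cell $n^{-1/d}(z+Q)$, whose volume is $1/n$. Condition (1.2) gives $n\int V_{n,y}f\ge\sum_zf_{n,z}\,\xi_{y+z}$. By independence and the convergence of Riemann sums,

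$$\mathbf E\exp\Big\{-n\int V_{n,y}f\Big\}\le\exp\Big\{-\sum_zG(f_{n,z})\Big\}=\exp\Big\{-n\int G(f)+o(n)\Big\},$$

where $o(n)$ does not depend on $y$. The set $\mathbb Y_n$ has at most $3^de^{dn}$ points, so for each $\varepsilon>0$ Chebyshev's inequality yields

$$\mathbf P\Big\{\min_{y\in\mathbb Y_n}\int V_{n,y}f\le\int G(f)-d-\varepsilon\Big\}\le3^de^{dn}\,e^{-(d+\varepsilon)n+o(n)}=e^{-\varepsilon n+o(n)}.$$

The Borel–Cantelli lemma completes the proof. $\square$

From now on a configuration in $\Omega_0$ is fixed, and all arguments are deterministic. The lemma is used as follows. Suppose that $y_n\in\mathbb Y_n$ and $0\le f_n\to f$ in $L^1$ as $n\to\infty$ along some subsequence. Since $|\int V_{n,y_n}(f_n-f)|\le\|f_n-f\|_1$, inequality (2.3) for $hf$ shows that, along this subsequence,

$$\liminf_n\int V_{n,y_n}f_n\ \ge\ \frac1h\Big(\int G(hf)-d\Big)\qquad\text{for all }h>0.\tag{2.4}$$

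The subsequence, the points $y_n$ and the functions $f_n,f$ may all depend on the configuration.

### 2.3. Proof of Theorem 1.2

Fix $R>0$ and a finite number $\ell>\liminf_n n^{2/d}\mathfrak C_{\alpha,\beta,e^n}$. It must be shown that $\ell\ge\mathcal C_{\alpha,\beta}$. After rescaling, for infinitely many $n$ there is a unit field $\phi_n$ supported in $Q_n$ with

$$\mathcal K_\alpha(\phi_n)+\beta\int V_{n,0}|\phi_n|^2\le\ell .$$

Apply Lemma 2.1 with $W=\beta V_{n,0}$ and recenter near a point of the support of the resulting field. This gives $y_n\in\mathbb Y_n$ and unit fields $\psi_n$ supported in $\{|x|\le R+\sqrt d\}$ such that

$$\mathcal K_\alpha(\psi_n)+\beta\int V_{n,y_n}|\psi_n|^2\le\ell+c(1+\alpha^{-1})R^{-2}.$$

By Rellich's theorem, a subsequence of $\psi_n$ converges to a unit field $\psi$. In particular, $|\psi_n|^2\to|\psi|^2$ in $L^1$. Lower semicontinuity and (2.4) give

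$$\mathcal C_{\alpha,\beta}\le\mathcal K_\alpha(\psi)+\beta\,\mathcal G(\psi;d)\le\ell+c(1+\alpha^{-1})R^{-2}.$$

It remains to let $R\to\infty$. $\square$

## 3. Stokes bound: nested cutoffs

**Proof of Theorem 1.1.** One may assume $0<p<1$: the case $p=1$ is trivial, and the case $p=0$ follows by letting $p\downarrow0$. Fix a finite number $\ell>\liminf_n n^{2/d}\mathfrak S_{e^n}$; if none exists, there is nothing to prove. It must be shown that $\ell\ge(\nu/d)^{2/d}\mathcal S$.

After rescaling, for infinitely many $n$ there is a unit field $\phi_n$ supported in $Q_n$ with

$$\operatorname{div}\phi_n=0,\qquad V_{n,0}\,\phi_n=0\ \text{ a.e.},\qquad\|\nabla\phi_n\|_2^2\le\ell .$$

(a) *Cutoffs with a common center.* Write

$$\mathcal E_j(\phi)=\|\nabla\phi\|_2^2+2^j\|\operatorname{div}\phi\|_2^2 .$$

Start from $\psi_{n,n}=\phi_n$, for which $\mathcal E_n(\psi_{n,n})\le\ell$. For $j=n-1,\dots,0$ in turn, let $\psi_{n,j}$ be the unit field obtained from $\psi_{n,j+1}$ by Lemma 2.1 with $W=0$ and $R=\alpha^{-1}=2^j$. Since $\mathcal E_j\le\mathcal E_{j+1}$,

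$$\mathcal E_j(\psi_{n,j})\le\mathcal E_{j+1}(\psi_{n,j+1})+2c\,2^{-j}.$$

Summing the errors gives

$$\mathcal E_j(\psi_{n,j})\le\ell+4c\,2^{-j},\qquad0\le j<n.\tag{3.1}$$

Each step is a multiplication by a scalar function. Hence $V_{n,0}\psi_{n,j}=0$ a.e., and the supports are nested:

$$\emptyset\ne\operatorname{supp}\psi_{n,0}\subseteq\operatorname{supp}\psi_{n,1}\subseteq\dots\subseteq Q_n .$$

Recenter all these fields near one point of $\operatorname{supp}\psi_{n,0}$, keeping their names. Then (3.1) still holds and, with a single $y_n\in\mathbb Y_n$ for all $j<n$,

$$\operatorname{supp}\psi_{n,j}\subseteq\{|x|\le2^j+\sqrt d\},\qquad V_{n,y_n}\psi_{n,j}=0\ \text{ a.e.}\tag{3.2}$$

(b) *The limit $n\to\infty$.* By (3.1), (3.2), Rellich's theorem and a diagonal argument, there is a subsequence of $n$ along which $\psi_{n,j}$ converges to a unit field $\psi_j$ for every $j$. These limits satisfy

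$$\|\nabla\psi_j\|_2^2+2^j\|\operatorname{div}\psi_j\|_2^2\le\ell+4c\,2^{-j}.\tag{3.3}$$

Fix $J$ and apply (2.4) to $f_n=\sum_{j\le J}|\psi_{n,j}|^2$ and $f=\sum_{j\le J}|\psi_j|^2$. Its left-hand side is zero by (3.2), so $\int G(hf)\le d$ for all $h>0$. As $h\to\infty$, monotone convergence and (2.2) give $\nu\,|\{f>0\}|\le d$. Since $J$ is arbitrary,

$$|A|\le d/\nu,\qquad\text{where }A=\bigcup_{j\ge0}\{\psi_j\ne0\}.\tag{3.4}$$

(c) *The limit $j\to\infty$.* By (3.3) the fields $\psi_j$ are bounded in $\mathbf H^1(\mathbb R^d)$. By the Sobolev embedding they are also bounded in $L^q$ for $q=2+4/d$. They vanish outside $A$, so Hölder's inequality gives

$$\int_{|x|>r}|\psi_j|^2\le|A\cap\{|x|>r\}|^{1-2/q}\,\|\psi_j\|_q^2 .$$

As $|A|<\infty$, condition (1.5) holds, and a subsequence of $\psi_j$ converges to a unit field $\psi$. It follows from (3.3) and (3.4) that

$$\operatorname{div}\psi=0,\qquad\|\nabla\psi\|_2^2\le\ell,\qquad0<m:=|\{\psi\ne0\}|\le d/\nu .$$

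The field $\psi(m^{1/d}\,\cdot)$ is admissible in (1.3), and therefore

$$\mathcal S\le m^{2/d}\|\nabla\psi\|_2^2\le(d/\nu)^{2/d}\,\ell .\qquad\square$$
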